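\documentclass[12pt]{amsart}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cL}{\mathcal{L}}

\title{A monotonicity formula for the Green's operator along modified Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the inverse of the drift Laplacian satisfies a linear monotonicity formula along a modified Ricci flow. This gives a short proof of the sharp eigenvalue bounds and the splitting theorem of Colding and Minicozzi.
\end{abstract}

\section{Introduction}

Let $M^n$ be a connected manifold without boundary. A smooth family of metrics $g(t)$ and functions $f(t)$ on $M$ is a modified Ricci flow if
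\begin{align}
	\partial_t g &= g - 2\,\Ric_f \, , \label{e:g} \\
	\partial_t f &= \frac{n}{2} - S - \Delta f \, , \label{e:f}
\end{align}
where $\Ric_f = \Ric + \Hess_f$ and $S$ is the scalar curvature; cf. \cite{P}. The triples $(M,g,f)$ with $\Ric_f = \frac{1}{2}\, g$ are called shrinkers. At each time, the drift Laplacian $\cL = \Delta - \nabla_{\nabla f}$ is self-adjoint for the measure $d\mu = \e^{-f}\, dv_g$. We list the eigenvalues of $-\cL$, with multiplicity, as
\begin{align}
	0 = \lambda_0(t) < \lambda_1(t) \leq \lambda_2(t) \leq \dots \to \infty \, .
\end{align}

On a shrinker, $\lambda_1 \geq \frac{1}{2}$, and equality forces a line to split off, \cite{BE,CZ}. Colding and Minicozzi extended this to flows in the following three theorems, for which we will give a new proof.

\begin{Thm}[\cite{CM}] \label{t:lower}
Let $g,f$ be a modified Ricci flow for $t \in [t_0,\infty)$ on a compact manifold $M$. If $(M,g(t_j),f(t_j))$ converges to a shrinker along some sequence $t_j \to \infty$, then $\lambda_1(t) > \frac{1}{2}$ for every $t \geq t_0$.
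\end{Thm}

\begin{Thm}[\cite{CM}] \label{t:upper}
Let $g,f$ be a modified Ricci flow on a compact manifold. For $k \geq 1$ and $t > t_0$, we have
\begin{align} \label{e:upper}
	\lambda_k(t) \leq \frac{\lambda_k(t_0)}{2\,\lambda_k(t_0)\,(1-\e^{t-t_0}) + \e^{t-t_0}}
\end{align}
whenever the denominator is positive. Thus:
\begin{itemize}
\item When $\lambda_k(t_0) < \frac{1}{2}$, both \eqref{e:upper} and $\lambda_k(t) < \lambda_k(t_0)$ hold for all $t > t_0$.
\item When $\lambda_k(t_0) = \frac{1}{2}$, we have $\lambda_k(t) \leq \frac{1}{2}$ for all $t > t_0$.
\item When $\lambda_k(t_0) > \frac{1}{2}$, \eqref{e:upper} holds for $0 < t - t_0 < \log \frac{2\,\lambda_k(t_0)}{2\,\lambda_k(t_0) - 1}$.
\end{itemize}
\end{Thm}

For non-compact $M$, we work under the same conventions as \cite{CM}. The metrics are complete, $\mu$ is finite, and the spectrum is discrete. Moreover, the integrals that appear are assumed to converge, so that they may be differentiated in $t$ and integrated by parts. This last assumption is automatic when $\Ric_f$ is bounded; see subsection \ref{ss:noncompact}. Our proof of Theorem \ref{t:upper} applies in this setting, which is also the setting for the case of equality:

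\begin{Thm}[\cite{CM}] \label{t:split}
Let $g,f$ be a modified Ricci flow on $[t_0,t_1]$, where $t_0 < t_1$. If $\lambda_k(t_0) = \frac{1}{2}$ for some $k \geq 1$ and $\lambda_1(t_1) \geq \frac{1}{2}$, then the flow splits off $\RR^k$ on all of $[t_0,t_1]$.
\end{Thm}

All three theorems come from one identity. By \eqref{e:g} and \eqref{e:f},
\begin{align}
	\partial_t \, dv_g = \frac{1}{2}\, \operatorname{tr}(\partial_t g)\, dv_g = (\partial_t f)\, dv_g \, ,
\end{align}
so $\mu$ is independent of $t$. Hence, so is the Hilbert space $H$ of functions in $L^2(\mu)$ with mean zero. Let $G(t)$ be the Green's operator, i.e., the inverse of $-\cL$ on $H$ at time $t$. It is compact and self-adjoint, with eigenvalues $1/\lambda_k(t)$ for $k \geq 1$. The identity says that the operators $\e^{-t}\,(G(t) - 2)$ are nondecreasing:

\begin{Thm} \label{t:mono}
Fix a smooth function $w \in H$ and set
\begin{align}
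	Q_w(t) = \e^{-t} \int w \, \big( G(t)\,w - 2\,w \big) \, d\mu \, .
\end{align}
Along a modified Ricci flow, $Q_w$ is differentiable and
\begin{align} \label{e:mono}
	Q_w'(t) = 2\,\e^{-t} \int \left| \Hess_{G(t)\,w} \right|^2 d\mu \, .
\end{align}
\end{Thm}

The argument in \cite{CM} evolves eigenfunctions by a heat equation and differentiates their Gram--Schmidt orthonormalization. This gives a Riccati inequality for the forward difference quotients of $\lambda_k$, which is then integrated case by case. Theorem \ref{t:lower} is deduced using the strict eigenvalue bound for the limiting shrinker. The heat equation method has since been adapted in \cite[Appendix C]{FL} and \cite{LS}; see \cite{HN,KP} for earlier spectral estimates of this kind. In \eqref{e:mono}, the function $w$ is fixed and the inequality is linear. Consequently, we solve no parabolic equation, differentiate no eigenvalue or eigenfunction, and need no ODE comparison or spectral theory of shrinkers.

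We are not aware of an earlier occurrence of \eqref{e:mono}, but its ingredients are classical. Applying the Bochner formula to a solution of $\cL u = -w$ is the idea of H\"ormander's $L^2$ method, \cite{Ho}; cf. \cite{BK}. The two inequalities in \eqref{e:squeeze} are the Dirichlet and Thomson principles. Using the integrated Bochner formula to absorb $\partial_t g$ is taken from \cite{CM}, and the passage from eigenfunctions with zero Hessian to a product follows \cite{CZ,CM}.

\section{Evolution of the Green's operator}

Fix a smooth $w \in H$. By elliptic regularity, $G(t)\,w$ is smooth at each time. Define
\begin{align}
	h(t) = \int w \, G(t)\,w \, d\mu \, .
\end{align}
The next lemma uses only that $\mu$ is fixed.

\begin{Lem} \label{l:h}
The function $h$ is differentiable. At each time $s$, with $u = G(s)\,w$,
\begin{align} \label{e:hprime}
	h'(s) = \int (\partial_t g)(\nabla u, \nabla u) \, d\mu \, .
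\end{align}
\end{Lem}

\begin{proof}
Let $X$ be the gradient of $u$ with respect to $g(s)$; both $u$ and $X$ will be kept fixed. Given $t$, set $v = G(t)\,w$ and take gradients and inner products with respect to $g(t)$. Integrating by parts gives
\begin{align}
	h(t) = \int |\nabla v|^2 \, d\mu \, , \quad
	h(s) = \int \langle \nabla u, \nabla v \rangle \, d\mu \, , \quad
	h(t) = \int dv(X) \, d\mu \, .
\end{align}
The first two equalities use $w = -\cL v$ at time $t$, and the third uses $w = -\cL u$ at time $s$. Therefore, expanding $\int |\nabla u - \nabla v|^2 \, d\mu \geq 0$ and $\int |X - \nabla v|^2 \, d\mu \geq 0$ gives
\begin{align} \label{e:squeeze}
	2\,h(s) - \int g(t)^{-1}(du,du) \, d\mu \; \leq \; h(t) \; \leq \; \int g(t)(X,X) \, d\mu \, .
\end{align}
At $t = s$, both bounds equal $h(s)$. Since $\partial_t (g^{-1}) = -g^{-1}\,(\partial_t g)\,g^{-1}$, both also have derivative $\int (\partial_t g)(X,X)\, d\mu$ there. As $h$ lies between them, it has this derivative too.
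\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mono}]
Fix $t$ and set $u = G(t)\,w$, so that $\cL u = -w$ and $h = \int |\nabla u|^2\, d\mu$. Integrating the Bochner formula
\begin{align} \label{e:boch}
	\frac{1}{2}\, \cL\, |\nabla u|^2 = |\Hess_u|^2 + \langle \nabla \cL u, \nabla u \rangle + \Ric_f(\nabla u, \nabla u)
\end{align}
gives
\begin{align} \label{e:intboch}
	\int \Ric_f(\nabla u, \nabla u)\, d\mu = \int \left( w^2 - |\Hess_u|^2 \right) d\mu \, .
\end{align}
Inserting \eqref{e:g} and \eqref{e:intboch} into \eqref{e:hprime}, we get
\begin{align}
	h' = h - 2 \int w^2\, d\mu + 2 \int |\Hess_u|^2 \, d\mu \, .
\end{align}
This is \eqref{e:mono}, because $Q_w = \e^{-t} \left( h - 2\int w^2\, d\mu \right)$ and $\int w^2\, d\mu$ is constant.
\end{proof}

\section{Eigenvalue bounds}

For $k \geq 1$, define
\begin{align}
	\Lambda_k(t) = \e^{-t} \left( \frac{1}{\lambda_k(t)} - 2 \right) \, .
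\end{align}
Below, the first $k$ eigenfunctions are orthonormal eigenfunctions for $\lambda_1, \dots, \lambda_k$.

\begin{Lem} \label{l:Lambda}
Each $\Lambda_k$ is nondecreasing. It is strictly increasing if $M$ is compact.
\end{Lem}

\begin{proof}
Let $s < t$. The span of the first $k$ eigenfunctions at time $s$ contains a unit vector $w$ orthogonal to the first $k-1$ eigenfunctions at time $t$. Expanding $w$ in eigenfunctions at these two times gives the outer inequalities in
\begin{align}
	\Lambda_k(s) \leq Q_w(s) \leq Q_w(t) \leq \Lambda_k(t) \, ,
\end{align}
and \eqref{e:mono} gives the middle one. On a compact manifold, a function with zero Hessian is constant. Since $G(t)\,w$ is never constant, $Q_w' > 0$ in this case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
The inequality $\Lambda_k(t) \geq \Lambda_k(t_0)$ reads
\begin{align} \label{e:recip}
	\frac{1}{\lambda_k(t)} \geq 2 + \e^{t-t_0} \left( \frac{1}{\lambda_k(t_0)} - 2 \right) \, .
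\end{align}
When the right side is positive, taking reciprocals gives \eqref{e:upper}. The right side is larger than $1/\lambda_k(t_0)$ in the first case of the theorem and equals $2$ in the second. In the third, it is positive exactly when $\e^{t-t_0} < \frac{2\,\lambda_k(t_0)}{2\,\lambda_k(t_0)-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Let $(M,\bar{g},\bar{f})$ be the limit and $\bar{\lambda}_1 > 0$ its first nonzero eigenvalue. Up to diffeomorphisms, $g(t_j) \to \bar{g}$ and $f(t_j) \to \bar{f}$ uniformly. The Rayleigh quotients at time $t_j$ thus agree with those of the limit up to factors tending to one, so $\lambda_1(t_j) \to \bar{\lambda}_1$. Hence, $\Lambda_1(t_j) \to 0$. Since $\Lambda_1$ is strictly increasing, it must be negative at all times, which means that $\lambda_1(t) > \frac{1}{2}$.
\end{proof}

The convergence was used only to get $\e^{t_j}\,\lambda_1(t_j) \to \infty$, and this condition can replace it in Theorem \ref{t:lower}. For non-compact $M$, the same condition gives $\lambda_1 \geq \frac{1}{2}$.

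\subsection{Sharpness}
The Gaussian example of \cite{CM} gives equality. On $\RR^n$, let $g = a\,\delta_{ij}$ and $f = \frac{|x|^2}{4} + \frac{n}{2}\,\log a$, where $a(t) = 1 + c\,\e^t > 0$. This is a modified Ricci flow, and $a\,\cL$ is the standard Ornstein--Uhlenbeck operator. For $k \leq n$, we get $\lambda_k = \frac{1}{2a}$, so $\Lambda_k \equiv 2\,c$ and \eqref{e:upper} is an equality.

\section{Splitting theorem}

We will prove Theorem \ref{t:split} in the following precise form, also from \cite{CM}.

\begin{Thm} \label{t:splitA}
Under the hypotheses of Theorem \ref{t:split}, there is a diffeomorphism $M \cong N \times \RR^k$, independent of $t$, such that on $[t_0,t_1]$
\begin{align} \label{e:product}
	g = g_N(t) + \sum_{i=1}^k dx_i^2 \quad \text{and} \quad f = f_N(t) + \frac{1}{4} \sum_{i=1}^k x_i^2 \, ,
\end{align}
where $g_N, f_N$ is a modified Ricci flow on $N^{n-k}$.
\end{Thm}

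\begin{proof}
Let $t \in [t_0,t_1]$. By Lemma \ref{l:Lambda}, $\Lambda_1(t) \leq \Lambda_1(t_1) \leq 0$, so the operator $2 - G(t)$ is nonnegative. Let $V$ be the span of the first $k$ eigenfunctions at time $t_0$. Since $\lambda_k(t_0) = \frac{1}{2}$, each $w \in V$ satisfies
\begin{align}
	0 \leq Q_w(t_0) \leq Q_w(t) \leq 0 \, .
\end{align}
Thus, $Q_w \equiv 0$. A nonnegative self-adjoint operator annihilates any vector on which its quadratic form vanishes, so $G(t)\,w = 2\,w$. Combining this with \eqref{e:mono}, we have throughout $[t_0,t_1]$ that
\begin{align} \label{e:linear}
	\Hess_w = 0 \quad \text{and} \quad \langle \nabla f, \nabla w \rangle = -\cL w = \frac{w}{2} \, .
\end{align}

The rest of the proof turns \eqref{e:linear} into a product structure. As $\nabla w$ is parallel, $\Ric(\nabla w, \cdot) = 0$, and differentiating the second equation in space gives $\Hess_f(\nabla w, \cdot) = \frac{1}{2}\, dw$. By \eqref{e:g}, it follows that $(\partial_t g)(\nabla w, \cdot) = 0$. Differentiating $g(\nabla w, \cdot) = dw$ in $t$ now shows that the vector field $\nabla w$ is independent of $t$. Therefore, for $v, w \in V$, the function $\langle \nabla v, \nabla w \rangle = dv(\nabla w)$ is constant in both space and time. This defines an inner product on $V$; let $x = (x_1, \dots, x_k)$ be an orthonormal basis for it.

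The fields $\nabla x_i$ are parallel, so they commute and are Killing fields whose integral curves are geodesics. By completeness, they generate an action $y \mapsto T_y$ of $\RR^k$ on $M$. This action is independent of $t$, preserves every $g(t)$, and satisfies $x \circ T_y = x + y$. Hence, with $N = \{x = 0\}$, the map $(p,y) \mapsto T_y(p)$ is a diffeomorphism from $N \times \RR^k$ to $M$. The $\nabla x_i$ are orthonormal and normal to $N$, which gives the formula for $g$ in \eqref{e:product}. By \eqref{e:linear}, $\partial f / \partial x_i = x_i/2$, which gives the formula for $f$. Finally, \eqref{e:product} implies that
\begin{align}
	\Ric_f = \Ric_N + \Hess_{f_N} + \frac{1}{2} \sum_{i=1}^k dx_i^2
	\quad \text{and} \quad
	S + \Delta f = S_N + \Delta_N f_N + \frac{k}{2} \, ,
\end{align}
so \eqref{e:g} and \eqref{e:f} reduce to the same equations on $N^{n-k}$.
\end{proof}

\subsection{Convergence of the integrals} \label{ss:noncompact}
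For non-compact $M$, the assumption on integrals was used only in Lemma \ref{l:h} and in \eqref{e:intboch}. In the applications, $w$ is a finite linear combination of eigenfunctions at a single time. Although this is not needed above, we check that the assumption holds for every smooth $w \in H$ if $|\Ric_f|$ is bounded on compact time intervals.

On such an interval, $|\partial_t g|$ is bounded and the metrics are uniformly equivalent. The space $W^{1,2}(\mu)$, which contains each $G(t)\,w$, is then independent of $t$, and $C_c^{\infty}$ is dense in it by completeness. This justifies the integrations by parts in Lemma \ref{l:h}. The two bounds in \eqref{e:squeeze} can be differentiated by dominated convergence.

For \eqref{e:intboch}, choose compactly supported Lipschitz functions $0 \leq \eta_j \uparrow 1$ with $|\nabla \eta_j| \leq 1/j$. Integrating \eqref{e:boch} against $\eta_j^2$ gives
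\begin{align}
	&\int \eta_j^2 \left( |\Hess_u|^2 + \Ric_f(\nabla u, \nabla u) - w^2 \right) d\mu \notag \\
	&\qquad = -2 \int \eta_j \big( \Hess_u(\nabla u, \nabla \eta_j) + w\, \langle \nabla u, \nabla \eta_j \rangle \big)\, d\mu \, .
\end{align}
The right side is at most $\frac{1}{j} \int \left( \eta_j^2\, |\Hess_u|^2 + w^2 + 2\,|\nabla u|^2 \right) d\mu$ in absolute value. Absorbing the first term shows that $\Hess_u \in L^2(\mu)$, and letting $j \to \infty$ then gives \eqref{e:intboch}.

\end{document}
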